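# Quantum hyperbolic field theory without phase ambiguity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum hyperbolic invariants and field theories of Baseilhac and Benedetti are defined up to a sign and an $N$-th root of unity. We remove this ambiguity by multiplying the state sum by two classical factors. One is a power of an $N$-th root of the Chern–Simons invariant of the flat $PSL_2(\mathbb C)$-bundle. The other comes from the real Chern–Simons invariant of a connection on the tangent bundle, which we construct from the charges. We obtain exact invariants of framed links in all closed oriented 3-manifolds, of cusped manifolds, and of bordisms.

## 1. Introduction

Throughout,
$$N=2p+1\ge3,\qquad \zeta=e^{2\pi i/N},\qquad \mathbf e(x)=e^{i\pi x},\qquad \gamma=-\frac{p(p+1)}N=-\frac{N^2-1}{4N}.$$
If $U^N=1$ and $r\in\mathbb Z[1/2]$, then $U^r$ is defined by reducing $r$ modulo $N$. Thus
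$$\zeta^{1/2}=-\mathbf e(1/N),\qquad \mathbf e(\gamma)=\zeta^{1/8},\qquad \mathbf e(\gamma-p^2/N)=(-1)^p.\tag{1}$$

### Previous results

The main theorem of Baseilhac and Benedetti [BB1, Theorem 4.3] (see also [BB4]) attaches a tensor $\mathcal H_N$ to a bordism with a framed tangle and a flat $PSL_2(\mathbb C)$-bundle. It is defined up to factors $\pm\zeta^k$, as are their invariants of closed and cusped manifolds [BB2, BB3]. In [BB5] they remove the sign under a condition on $N$ or on the cohomological weights. They also name the existence and meaning of the phase anomaly as one of two main open issues of the theory. The invariants are still taken modulo roots of unity in [BBA]. Related constructions either keep a phase ambiguity [GKT] or add a formal "level" to the triangulation [AK].

McPhail-Snyder [M1] used $R$-matrices to construct phase-free invariants of tangles and of links in $S^3$. He expects them to agree with $\mathcal H_N$ up to a normalization involving an $N$-th root of the Chern–Simons invariant, and leaves general 3-manifolds open. He has also proved a phase-free pentagon identity [M2]. For surfaces, Ishibashi [I] chose branches that make all pentagon relations exact.

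### New results

We construct a state sum $\mathcal S(\theta)$, depending on logarithms $\theta$ of the shape parameters, and a real function $\lambda(c)$ of the charges $c$. We put
$$Z_N=N^{-v}\,\mathbf e(\gamma\Lambda)\,\mathcal S(\theta),\qquad \Lambda=\lambda(c)+\langle c-o,\theta-o\rangle. \tag{2}$$
Here $v$ counts the non-cusp vertices, those on the boundary with weight $1/2$. The remaining notation is defined in Section 2.

**Theorem A (closed manifolds).** Let $L$ be a nonempty framed link in a closed connected oriented 3-manifold $M$. Let $\rho:\pi_1M\to PSL_2(\mathbb C)$ and $h\in H^1(M;\mathbb Z/2)$. Then (2) defines a complex number $Z_N(M,L,\rho,h)$ that is independent of all choices and holomorphic in $\rho$. Adding a full twist to the framing multiplies it by $\zeta^{\pm1/4}$, with a universal sign. The zero-framed unknot in $S^3$ has value $N^{-2}$.

**Theorem B (cusped manifolds).** Let $X$ be a compact connected oriented 3-manifold whose boundary is a nonempty union of tori, each with a chosen meridian and longitude. Let $\rho:\pi_1X\to PSL_2(\mathbb C)$ be equipped with an equivariant map, with infinite image, from the boundary components of $\widetilde X$ to $\mathbb{CP}^1$. Fix a peripheral class and a parity that occur for $\rho$ (Section 2). Then (2) is a complex number independent of the ideal triangulation with nondegenerate shapes, and of all other choices.

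This applies in particular to the complete structure of every oriented cusped hyperbolic 3-manifold.

**Theorem C (bordisms).** Fix a cap for each marked boundary surface, independently of $\rho$ and $N$ (Section 6). Then the tensor (2) is exactly invariant under the interior transits of flat/charged triangulations. Hence, in the setting of [BB1, Theorem 4.3], it depends only on the bordism and its cohomological charge. Moreover
$$Z_N(\mathcal B'*\mathcal B)=\mathbf e(\gamma\delta)\,Z_N(\mathcal B')\circ Z_N(\mathcal B),$$
where the real number $\delta$ depends on neither $\rho$ nor $N$.

**Theorem D (comparison).** Let $\mathrm{cs}(\rho)=\mathcal H_1^{-2}$ be the exponentiated classical Chern–Simons invariant of [BB1, BB3], and let $\xi^N=\mathrm{cs}(\rho)$. On a flat/charged triangulation,
$$Z_N=u\cdot\mathbf e(\gamma\lambda(c))\cdot\xi^{p^2}\cdot\mathcal H_N ,$$
where $u$ is a root of unity and $u^N$ is locally constant in the shape parameters. Consequently, given the framing, the caps and $\xi$, the class $\mathcal H_N\in\mathbb C/\mu_{2N}$ has a canonical representative. It is holomorphic in $(\rho,\xi)$, and is multiplied by $\zeta^{-1/4}$ when $\xi$ is replaced by $\zeta\xi$.

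The factor $\mathbf e(\gamma\delta)$ in Theorem C is the analogue of the framing anomaly of Reshetikhin–Turaev theory, and we do not claim that it is trivial. We also do not prove that $Z_N$ agrees with the invariant of [M1] on $S^3$.

### Sources

We quote Neumann's theorem on the gluing equations and the connectivity theorems for triangulations stated in Section 6. Theorem D also uses the known invariance properties of $\mathcal H_N$ and $\mathcal H_1$.

Making the cyclic dilogarithm single-valued by a classical dilogarithm is an idea of Garoufalidis and Kashaev [GK], exploited in [M1, M2]. Our face algebras follow [BBL, PP]. The operator calculation for the 2–3 move is in the style of [D], and the determinant argument goes back to [FK]. The function $D$ below plays the role of the level change in [AK]. The main new ingredient is the construction of $\lambda$ in Section 5. It is modelled on Witten's gravitational counterterm [W] and Atiyah's canonical framing [A].

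## 2. Triangulations and moves

In an oriented tetrahedron, the oriented boundary of any face cyclically orders the three pairs of opposite edges. Number these *types* by $j\in\mathbb Z/3$. Let $t_0,t_1,t_2$ be the standard basis of $\mathbb C^3$, and put $o=(\frac13,\frac13,\frac13)$ and $\eta_j=t_{j+1}-t_{j-1}$. For vectors with coordinate sum zero, set
$$\langle a,b\rangle=a_0b_1-a_1b_0,\qquad\text{so that}\quad\langle a,\eta_j\rangle=a_j .$$
This form is cyclically invariant. On a triangulation we sum it over the tetrahedra. For an edge $e$, let $d_e$ be its degree, $\Theta_e(a)$ the sum of the entries of $a$ around $e$, and $\eta_e$ the sum of the corresponding vectors $\eta_j$. Then $\langle a,\eta_e\rangle=\Theta_e(a)$.

A *closed H-triangulation* $(T,H)$ consists of finitely many oriented tetrahedra, with all faces paired by orientation-reversing maps, and a set $H$ of edges. Each vertex link is a sphere or a torus; in the second case the vertex is a *cusp*. Exactly two edge ends of $H$ meet each non-cusp vertex, and none meets a cusp. So $H$ is a link, possibly empty. We always fix a framing of this link, and a meridian and longitude on each cusp torus.

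An *angle system* assigns to each tetrahedron a vector $\theta\in\mathbb C^3$ with sum $1$. It is *balanced* if $\Theta_e=0$ for $e\in H$ and $\Theta_e=2$ otherwise. A *charge* is a real balanced angle system. The *peripheral class* of a balanced system is the cohomology class on the cusp tori given by signed sums of angles along normal curves.

*Shapes* on a tetrahedron are numbers $z_j\neq0,1$ with $z_{j+1}=1/(1-z_j)$. On a triangulation we require their product around each interior edge to be $1$. A *log-shape* is a choice of shapes and an angle system with
$$\mathbf e(-\theta_j)=\varepsilon_jz_j,\qquad\varepsilon_j=\pm1 .$$
Then $\varepsilon_0\varepsilon_1\varepsilon_2=1$. We usually denote a log-shape just by $\theta$. If it is balanced, multiplying the signs $\varepsilon_j$ at the edges passed by closed normal paths defines its *parity* in $H^1(T^\circ;\mathbb Z/2)$, where $T^\circ$ is $T$ minus its vertices.

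Let $J$ be the group of integer vectors with sum zero in each tetrahedron, and $J_0$ the subgroup on which all $\Theta_e$ vanish. Elements of $J_0$ also have a peripheral class and a parity, the latter given by sums modulo 2.

**Neumann's theorem** ([N1, Sections 4–5]; see also [N2, Section 9]).

1. If an integer function $b$ on edges has zero sum over the edge ends at each vertex, then $2b=\Theta(n)$ for some $n\in J$.
2. Each $\eta_e$ lies in $J_0$. Peripheral class and parity identify $J_0/\sum_e\mathbb Z\eta_e$ with the group of pairs in $H^1(\text{cusp tori};\mathbb Z)\times H^1(T^\circ;\mathbb Z/2)$ that agree modulo 2 on the cusp tori.

**Lemma 1.** Any shapes on $(T,H)$ extend to a balanced log-shape. Two extensions with the same peripheral class and parity differ by an integer combination of the $\eta_e$. Charges with zero peripheral class exist, and any two differ by a real combination of the $\eta_e$.

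*Proof.* By Gauss–Bonnet in the vertex links, the deviation of any angle system from the balanced edge sums has sum zero at each vertex. Start with $\mathbf e(-\theta_j)=z_j$. All edge sums are then even integers, so part 1 corrects them. The rest follows from part 2, and from both parts tensored with $\mathbb R$. ∎

We use three moves, each with an affine function $D$ of the new angles.

**The 2→3 move.** The new edge is not in $H$ and has angle sum $2$. The angle sums at the nine other edges of the bipyramid are unchanged. Give the new edge type 0 in the three new tetrahedra, with angles $\theta^1,\theta^2,\theta^3$, and put
$$D=\tfrac16\textstyle\sum_i(\theta^i_1-\theta^i_2).$$

**The two pillow moves.** A *pillow* consists of two tetrahedra glued along the two faces containing an edge of type 0, with angles $\theta$ and $(2-\theta_0,-\theta_2,-\theta_1)$.

- The *0→2 move* opens two faces at an edge $e$ and inserts a pillow. It splits $e$ into two edges, exactly one of which is in $H$ if $e$ was.
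- The *bubble move* glues a third pair of faces of a pillow and inserts the result into a face with an edge $e\in H$. In $H$, the edge $e$ is replaced by the two edges joining its ends to the new vertex.

For both moves put $D=\frac23(\theta_1-\theta_2)$.

Shapes follow the moves as cross-ratios of points of $\mathbb{CP}^1$. Write $\sum^\pm$ for the sum over the new tetrahedra minus the sum over the removed ones.

**Lemma 2.** On the affine space of local angle systems of a move,
$$dD=\textstyle\sum^\pm\langle\theta-o,d\theta\rangle .\tag{3}$$
For the 2→3 move, the integer tangent vectors are generated by the vectors $\eta_e$ of the ten edges of the abstract bipyramid.

*Proof.* For a pillow, substitution gives $2\langle t_0-o,d\theta\rangle=\frac23(d\theta_1-d\theta_2)$.

For the 2→3 move the only constraint is $\sum\theta^i_0=2$. The two old tetrahedra have angles $\theta^i_1+\theta^{i+1}_2$ and $\theta^i_2+\theta^{i+1}_1$ respectively. Substitution shows that $\eta_e$ on the new side induces $\eta_e$ on the old side, and zero if $e$ is the new edge. The equatorial edges give the vector $\eta_0$ in each new tetrahedron separately. The edges at an apex transfer one unit between consecutive $\theta^i_0$. This proves the generation statement. On $\eta_e$, both sides of (3) equal $1$, $\frac13$ or $-\frac13$, according as $e$ is new, equatorial or at an apex. ∎

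Charges and balanced log-shapes can be carried forward through every move, provided the new shapes are nondegenerate. For 2→3, take any local log-shape and correct it by the $\eta_e$, which generate all integer changes on the two old tetrahedra. For 0→2, balance at the split edge dictates $\theta_0$. For the bubble there is no constraint. Peripheral class and parity are preserved, because inside the bipyramid or pillow they are determined by the totals at its boundary edges.

## 3. The tetrahedron vector

### Faces

If $AB=\zeta^kBA$, put $[AB]=\zeta^{-k/2}AB$. Iterating gives the Weyl product, which is independent of the order of its factors. The relations
$$U_j^N=1,\qquad U_{j+1}U_j=\zeta U_jU_{j+1},\qquad[U_0U_1U_2]=1\tag{4}$$
define a matrix algebra, with a simple module $V$ of dimension $N$.

Choose $r$ with $r^3=1$ and $rU_jr^{-1}=U_{j+1}$, and a nonzero bilinear form with $b(U_jv,U_{-j}w)=b(v,w)$. By Schur's lemma $b$ is nondegenerate and unique up to scale. Since $N$ is odd, it is symmetric. Also $b(rv,r^{-1}w)=\chi b(v,w)$, where $\chi^3=1$ and, by symmetry, $\chi=\chi^{-1}$. So $\chi=1$.

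An oriented triangle $f$ gets a copy $V_f$ of $V$, on which its edges act by the $U_j$ in boundary order. The operator $r$ identifies the copies obtained from different starting edges. The form $b$ gives a pairing $V_f\otimes V_{-f}\to\mathbb C$. It is invariant when the same edge, or the same Weyl product of edges, acts on both factors.

If the vertices of $f$ are ordered $a<b<c$, identify $V_f$ with the functions on $\mathbb Z/N$, with their standard pairing. Let $\mathsf C\phi(n)=\zeta^n\phi(n)$ and $\mathsf S\phi(n)=\phi(n+1)$. The edges $(ab,bc,ac)$ act by $(\mathsf C^{-1},\mathsf S^{-1},[\mathsf{CS}])$ if the order gives the orientation of $f$, and by $(\mathsf C,\mathsf S^{-1},[\mathsf C^{-1}\mathsf S])$ otherwise.

### Tetrahedra

On the tensor product of the four face spaces, an edge $e$ acts by the product $U_e$ of its operators on its two faces. Let $W$ be the subspace on which opposite edges act equally. It is the fixed space of an abelian group of order $N^3$ whose nontrivial elements are traceless, so $\dim W=N$.

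Order the vertices positively as $0123$, so that $01,12,02$ have types $0,1,2$. Let $n_k$ be the variable on the face opposite $k$. Direct substitution shows that $W$ consists of the functions
$$\delta(n_0-n_1+n_2)\,\zeta^{-n_0m}\,\phi(m),\qquad m=n_2-n_3,\tag{5}$$
and that the three types of edges act on $\phi$ by $U_0=\mathsf C$, $U_1=\mathsf S$ and $U_2=[\mathsf C^{-1}\mathsf S^{-1}]$. These satisfy (4).

Let $\mathcal L$ be the Riemann surface of log-shapes on one tetrahedron. It covers $\mathbb C\setminus\{0,1\}$ with deck group $\sum\mathbb Z\eta_j$. Put
$$x_j=\varepsilon_j\mathbf e(-\theta_j/N),\qquad Y_j=x_jU_j .$$
Then $x_j^N=z_j$, and (1) gives $Y_{j+1}Y_jY_{j+2}=-1$. Multiplication by $Y_j^{-1}$ shows that the equation
$$(Y_j+Y_{j+1}^{-1}-1)\,w=0\tag{6}$$
is independent of $j$. For $j=0$ it is a first-order recursion. Its solutions in $W$ form a line $\ell(\theta)$, spanned by $\omega(x_0,x_1^{-1}|m)$. Here, as in [BB1],
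$$\omega(x,y|m)=\prod_{k=1}^m\frac y{1-x\zeta^k},\qquad g(x)=\prod_{k=1}^{N-1}(1-x\zeta^{-k})^{k/N}.$$

**Proposition 3.** For a suitable choice of $r$, the line bundle $\ell$ has a nowhere vanishing holomorphic section $\tau$ over $\mathcal L$ with the following properties.

(a) It is equivariant under the rotation group $A_4$ of the tetrahedron.

(b) For $k\in\mathbb Z^3$ and $q(k)=k_0k_1+k_1k_2+k_2k_0$,
$$\tau\Big(\theta+\sum k_j\eta_j\Big)=(-1)^{pq(k)}\;\mathbf e\Big(\sum k_j\Big(\frac\gamma3-\frac{p^2\theta_j}N\Big)\Big)\Big[\prod U_j^{k_j/2}\Big]\,\tau(\theta).\tag{7}$$

(c) Locally $\tau=\Phi\phi$, where
$$\phi(m)=g(x_0)\,\omega(x_0,x_1^{-1}|m)\;\mathbf e\Big(\frac{p(\theta_0-\theta_1)}{3N}\Big),\qquad d\log\Phi=\frac{i\pi p^2}N\langle\theta-o,d\theta\rangle .$$

*Proof.* *Step 1: $\phi$ is symmetric up to constants.* For $x^N+y^N=1$ we have $g(\zeta x)=g(x)y/(1-\zeta x)$ up to a root of unity. So replacing $x_0$ by $\zeta x_0$ cyclically permutes the numbers $|g(x_0)\omega(x_0,x_1^{-1}|m)|$. Replacing $x_1$ by $\zeta x_1$ does not change them. Hence $\|\phi\|$ depends only on $z_0$.

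As $z_0\to0$, take $x_1\to1$; then $g\omega\to1$. As $z_0\to1$, take $x_0\to1$; then $g\omega\to g(1)\delta(m)$. As $z_0\to\infty$, we have $|g\omega|\sim|x_0|^p$. The last factor of $\phi$ has modulus $|z_1/z_0|^{p/3N}$. Therefore, at each of the three punctures,
$$\|\phi\|\asymp|z_j|^{-p/3N}\qquad(z_j\to0).$$

Rotations act unitarily on $W$ and preserve the family of lines $\ell$. The unitary operator $U_j^{1/2}$ maps $\ell(\theta)$ to $\ell(\theta+\eta_j)$, because adding an integer $n_k$ to $\theta_k$ multiplies $x_k$ by $\zeta^{-n_k/2}$. Let $\phi'$ be the transform of $\phi$ under one of these maps. Then $\log|\phi'/\phi|$ is a single-valued bounded harmonic function on $\mathbb C\setminus\{0,1\}$. So $\phi'/\phi$ is locally constant.

*Step 2: a flat bundle.* Declare the local sections $\Phi\phi$ parallel. This defines a flat connection on $\ell$ that is invariant under rotations.

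The multipliers in (7) define an action of $\mathbb Z^3$ on $\ell$. Indeed, follow the shift by $k$ with the shift by $t_j$. The displacement of $\theta_j$ and the Weyl reordering together contribute
$$\big(\mathbf e(-p^2/N)\,\zeta^{1/8}\big)^{k_{j-1}-k_{j+1}}=(-1)^{p\,(q(k+t_j)-q(k))},$$
by (1). By (1) and (4), the element $(1,1,1)$ acts trivially. The action preserves the connection, by Step 1 and because $\langle\eta_j,d\theta\rangle=-d\theta_j$. So $\ell$ descends to a flat line bundle on $\mathbb C\setminus\{0,1\}$.

*Step 3: its monodromy is trivial.* Circle $z_0=0$ on the sheet where $\theta_1\to0$ and $x_1\to1$. This takes $\theta$ to $\theta+2\eta_1$. As the circle shrinks, $g\omega$ tends to the constant function, which $U_1$ fixes. The last factor of $\phi$ is multiplied by $\mathbf e(-2p/3N)$. Since $\langle\theta-o,\eta_1\rangle\to-\frac13$, the multiplier of $\Phi$ tends to $\mathbf e(-2p^2/3N)$. The product is $\mathbf e(2\gamma/3)$, which is also the limit of the scalar in (7). So the monodromy at $0$ is trivial, and by rotation so are the other two.

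We obtain a parallel section $\tau$ satisfying (7), unique up to scale. The group $A_4$ acts on it by a character, of order dividing 3. A rotation of order 3 fixes one face and permutes the others freely. Multiplying $r$ by a primitive cube root of unity therefore multiplies the action of this rotation by a primitive cube root of unity. One of the three choices of $r$ makes the character trivial. ∎

Let $\mathcal S(\theta)$ be the contraction of the vectors $\tau$ along all paired faces. By (a) it requires no ordering of vertices. The scale of $\tau$ will be fixed in Proposition 5.

A tetrahedron is also a *flip*: an operator from the two faces at an edge of type $j$ to the other two faces. By (5) and (a), this operator is invertible. For $j=0$ its determinant is a constant times $(\prod_m\tau(m))^N$. The recursion for $g$ shows that $\prod_mg(x_0)\omega(x_0,x_1^{-1}|m)$ equals $(1-z_0)^p=\pm\mathbf e(p\theta_1)$ up to a root of unity. Using (c) and $\langle t_0-o,d\theta\rangle=\frac13(d\theta_1-d\theta_2)$, and then (a), we get
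$$N^{-2}\,d\log\det\nolimits_j=-i\pi\gamma\langle\theta-o,d\theta\rangle-\frac{i\pi p}N\langle\theta-t_j,d\theta\rangle .\tag{8}$$

## 4. Exact local identities

**Lemma 4.** For an interior edge $e$,
$$\mathcal S(\theta+\eta_e)=\mathbf e\big(\gamma d_e/3-p^2\Theta_e(\theta)/N\big)\,\mathcal S(\theta).$$
For a boundary edge of the bipyramid the same formula holds, with the boundary operator $U_e^{1/2}$ applied on the right-hand side.

*Proof.* Apply (7) in each tetrahedron. The operators on paired faces cancel. The sum of the numbers $q(k)$ counts the pairs of adjacent edges of a tetrahedron that both map to $e$. Each such pair lies in exactly one face, and these faces are paired, so the sum is even. In the bipyramid there are no such pairs. ∎

**Proposition 5.** For exactly one choice of the scale of $\tau$,
$$\mathbf e(\gamma D)\,\mathcal S_{\rm new}=\mathcal S_{\rm old}$$
for all 2→3 and 0→2 moves, and $\mathbf e(\gamma D)\,\mathcal S_{\rm new}=N\mathcal S_{\rm old}$ for all bubble moves.

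*Proof.* *Step 1: proportionality.* Let $\mathcal S_2,\mathcal S_3\in V^{\otimes6}$ be the vectors of the two triangulated bipyramids. For a boundary vertex $v$, let $G_v$ be the Weyl product of the boundary edge operators at $v$. By (4) in each tetrahedron and the invariance of the pairing, $G_v$ fixes both vectors.

The $G_v$ commute with all boundary edge operators. They generate a group of order $N^4$ whose nontrivial elements are traceless, so their fixed space has dimension $N^2$. The edges at the two apexes generate two commuting $N\times N$ matrix algebras on it. Hence equation (6), imposed at each apex, cuts out a line, and this line contains $\mathcal S_2$.

We check that it contains $\mathcal S_3$. Write $a_j,b_j,c_j$ for the operators $Y_j$ of the three tetrahedra, $w$ for the tensor product of their vectors, and $\Pi$ for the contraction. Put $E=a_0b_0c_0$. Since the new edge has angle sum 2 and shape product 1, we have $\Pi E=\zeta^{-1}\Pi$. Two consecutive operators $Y$ at an apex are induced by $b_1c_2$ and $a_1b_2$. Using (6) and $b_2^{-1}=-b_1b_0$,
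$$\begin{aligned}\big(b_1c_2+(a_1b_2)^{-1}-1\big)w&=\big(b_1(1-c_0^{-1})+b_2^{-1}(1-a_0)-1\big)w\\&=b_1c_0^{-1}(E-1)\,w=(\zeta E-1)\,b_1c_0^{-1}w .\end{aligned}$$
This is killed by $\Pi$. The other apex is symmetric.

*Step 2: the scalar.* View the two bipyramids as the two paths, of two and of three flips, between a pair of triangulations of a pentagon. Both are invertible operators on $V^{\otimes3}$, so $\mathcal S_3=\kappa\,\mathcal S_2$ with $\kappa$ holomorphic and nonzero.

Assigning to each flip the vector $t_j$ of its diagonals gives a local angle system $t$ of the move. Since $dD$ is a constant form, applying (3) at $\theta$ and at $t$ gives $\sum^\pm\langle\theta-t,d\theta\rangle=0$. Taking determinants and using (8), we obtain $d\log\kappa=-i\pi\gamma\,dD$. So $\kappa\,\mathbf e(\gamma D)$ is locally constant.

By Lemma 4 and (3), adding $\eta_e$ multiplies $\kappa\,\mathbf e(\gamma D)$ by $\mathbf e\big((\gamma-p^2/N)(\Theta_e^{\rm new}-\Theta_e^{\rm old})\big)$. This is 1 by (1), since the difference of edge sums is 0 or 2. By Lemma 2 the function descends to the configuration space of five distinct points of $\mathbb{CP}^1$, which is connected. So it is constant. It has degree one in the scale of $\tau$, and we choose the scale that makes it 1.

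*Step 3: pillows.* A pillow is a flip $F_3$ followed by the reverse flip $\bar F_3$. Extend $F_3$ to three consecutive flips $F_1,F_2,F_3$ of a pentagon, with a generic fifth point and angle sum 2 at their common edge. One 3→2 move replaces $F_3F_2F_1$ by the two flips going the other way around the pentagon cycle. These two flips and $\bar F_3$ surround the interior edge of the pillow, and a second 3→2 move replaces them by $F_2F_1$. The resulting angles are the original ones, since they are determined by the boundary edge sums. Cancelling the invertible operator $F_2F_1$ gives
$$\mathbf e\big(\gamma(D_1+D_2)\big)\,\bar F_3F_3=\mathrm{Id},$$
where $D_1,D_2$ belong to the two moves.

By (3), $D_1+D_2$ has the same differential as the function $D$ of the pillow. When each flip has angles $t_j$, we have $D=0$. There we also have $D_1+D_2=0$, because the two triples run in opposite directions around the cycle and so are mirror images. Hence $D_1+D_2=D$, which proves the 0→2 identity. Gluing a third pair of faces takes a partial trace of the identity, which gives the factor $N$. ∎

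## 5. The Chern–Simons invariant of a charge

We now need a function of charged triangulations whose change under every move is $D$.

**Proposition 6.** There is a real number $\lambda(c)$, naturally attached to each charge $c$ on a framed closed H-triangulation, with the following properties.

(a) $d\lambda(n)=\langle c-o,n\rangle$ for each variation $n$ of the charge with zero peripheral class.

(b) Each of the three moves increases $\lambda$ by the value of $D$ on the new charge.

(c) Adding a full twist to the framing of $H$ changes $\lambda$ by $\pm2$, with a universal sign.

(d) Reversing the orientation changes the sign of $\lambda$.

### 5.1 The functional

Let $\nabla$ be a metric connection on the tangent bundle of a closed oriented 3-manifold. Choose an oriented 4-manifold $\mathcal W$ bounding it, extend the connection to $T\mathcal W$ as a product near the boundary, and put
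$$\mathrm{Cs}(\nabla)=\int_{\mathcal W}p_1-3\,\mathrm{sign}(\mathcal W)\in\mathbb R,\qquad p_1=-\frac1{8\pi^2}\operatorname{tr}(F\wedge F).$$
This is independent of the choices, by Hirzebruch's signature theorem and Novikov additivity.

Now let $X$ be compact with torus boundary components, each with a meridian and longitude. Call $\nabla$ *admissible* if, near $\partial X$, it is the product of a flat connection on $T\partial X$ with the trivial connection on the normal line. Parametrize each torus by its meridian and longitude, and orthonormalize the coordinate frame. In this frame the flat connection is a closed real 1-form $\alpha$.

Attach a collar on which $\alpha$ is scaled down to zero. Then attach $D^2\times S^1$, where $D^2$ has a fixed rotationally symmetric metric that is cylindrical near its boundary, with the Levi-Civita connection. Define $\mathrm{Cs}(\nabla)$ on the resulting closed manifold. The usual variation formula, integrated across the collar, gives
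$$\delta\,\mathrm{Cs}=-\frac1{4\pi^2}\int_X\operatorname{tr}(\delta\nabla\wedge F)\;\pm\;\frac1{4\pi^2}\int_{\partial X}\alpha\wedge\delta\alpha .\tag{9}$$
A torus contributes zero if $\delta\alpha$ is exact on it, or if $\alpha$ and $\delta\alpha$ both have zero meridian period.

It follows that $\mathrm{Cs}$ is unchanged by isotopies. It is also unchanged when the metric and connection are transported by a path of bundle automorphisms that starts at the identity and respects the product structure near $\partial X$. Indeed, such variations have $\delta\alpha$ exact and $\delta\nabla=\iota_vF+\nabla\mu$. In dimension three $\operatorname{tr}(\iota_vF\wedge F)=0$, and $\int_X\operatorname{tr}(\nabla\mu\wedge F)=\int_{\partial X}\operatorname{tr}(\mu F)=0$. In particular, the choice of parametrization of the tori is immaterial.

### 5.2 The connection of a charge

Cut off the vertices and then the edges of a tetrahedron. The resulting *block* $P$ is bounded by four face hexagons, four vertex hexagons and six rectangles. Fix an $S_4$-invariant metric on $P$ that is a product near every boundary face and makes the rectangles unit squares.

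Near a rectangle use Euclidean coordinates $(r,\varphi,t)$, with $\partial_r$ the inward normal and $\partial_t$ along the removed edge. The direction $\partial_t$ and the normals of the vertex hexagons fit together to a parallel line field near the rectangles and vertex hexagons. Fix a symmetric bump function $\beta(\varphi)$ of integral 1, vanishing near $\varphi=0,1$.

For real $c$ with $c_0+c_1+c_2=1$, put $\nabla_c=\nabla^{LC}+a_c$. The 1-form $a_c$ takes values in the infinitesimal rotations about the line field. It is supported where that field is defined, and it vanishes near the face hexagons. We require:

- near a rectangle of type $j$, $\nabla_c\,\partial_r=\pi c_j\beta(\varphi)\,d\varphi\otimes\partial_\varphi$;
- near a vertex hexagon, $\nabla_c$ is pulled back from a flat connection on that hexagon.

The second condition prescribes $da_c$ on a hexagon near whose boundary $a_c$ is already given. By Gauss–Bonnet it can be met exactly when $6\cdot\frac\pi2-\pi\sum c_j=2\pi$, which holds. Choose $a_c$ affine in $c$, and make it $S_4$-equivariant by averaging.

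Given a charge on $(T,H)$, glue the blocks along their face hexagons. The rectangles around an edge $e$ form an annulus, with total turning $\pi\Theta_e(c)$. Attach an *edge piece* along it.

- If $e\notin H$, attach $D^2\times[0,1]$, with a metric on $D^2$ that is cylindrical near its boundary. Since the turning is $2\pi$, the connection extends to a flat one with $\partial_t$ parallel.
- If $e\in H$, attach $S^1\times B$ along one side of $B$. Here $B$ is a fixed right-angled bigon, whose metric is a product near its sides and has a reflection exchanging its corners. Since the turning is 0, the form $a_c$ extends as an exact form supported in a Euclidean collar of the annulus. Add it to the Levi-Civita connection.

Call connections of these two kinds *standard*. They form convex sets. Along any path of them,
$$\operatorname{tr}(\delta\nabla\wedge F)=0\quad\text{on the edge piece},\tag{10}$$
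because $F$ vanishes on the support of $\delta\nabla$.

The resulting manifold $X(T)$ is the exterior of the link and the cusps, and it carries an admissible connection $\nabla_c$. On the tori around the link, $\alpha$ has zero meridian period, since the circles $S^1\times\{\mathrm{pt}\}$ in the middle of the free side of $B$ have parallel tangent. On the cusp tori, $[\alpha]$ is $\pm\pi$ times the peripheral class of $c$. By (9) and (10), $\mathrm{Cs}(\nabla_c)$ does not depend on the choice of standard extensions.

### 5.3 Proof of Proposition 6

**(a)** For the variations in question, the boundary term of (9) vanishes, and the edge pieces contribute nothing. On one block write $s=c-o$ and $A_s=a_c-a_o$, which is linear in $s$. All the forms involved take values in rotations about one parallel line, so we treat them as scalar forms. The block contributes
$$\frac1{2\pi^2}\int_P(F_o+dA_s)\wedge A_n .$$
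The term with $F_o$ is a cyclically invariant linear form in $n$, so it is zero. The other term is a cyclically invariant bilinear form that changes sign under reflections, so it is skew. By Stokes' theorem it equals $\frac1{4\pi^2}\int_{\partial P}A_s\wedge A_n$.

Only the four vertex hexagons contribute to this integral, and they contribute equally. On one of them $A_s=df$. The function $f$ is constant along three sides and increases by $\pi s_j$, with profile $\beta$, along the other three. Up to a fixed sign,
$$\int A_s\wedge A_n=\oint fA_n=\pi^2\Big(\frac{s_0}2n_0+\Big(s_0+\frac{s_1}2\Big)n_1+\frac{s_0+s_1}2n_2\Big)=\frac{\pi^2}2\langle s,n\rangle .$$
So $\delta\,\mathrm{Cs}=\frac\epsilon2\langle c-o,n\rangle$ for a universal sign $\epsilon$. We **define**
$$\lambda(c)=2\epsilon\,\mathrm{Cs}(\nabla_c).$$
This proves (a). Part (d) follows because $\nabla_c$ was built without using the orientation.

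**(b)** A move replaces a region $\Omega\subset X(T)$ by a region $\Omega'\subset X(T')$. We regard both as cut open along their frontiers, which consist of hexagons and rectangles.

- For 2→3, $\Omega$ consists of two blocks, and $\Omega'$ of three blocks and the new edge piece. Let $\sigma$ be the reflection exchanging the apexes.
- For a pillow move, $\Omega$ consists of the piece of $e$ and thin product slabs around the faces to be opened. The region $\Omega'$ consists of the halves of these slabs, the two new blocks, and the pieces of the edges that are new or come from $e$. Let $\sigma$ be the reflection exchanging the ends of $e$.

In each case there is a $\sigma$-equivariant diffeomorphism $\Omega\to\Omega'$ realizing the move. For 2→3 both regions are the truncated bipyramid. For 0→2 both are a thickening of the two faces, with the link and vertices removed. For the bubble both are such a thickening of one face, and one slides the link symmetrically across the triangle spanned by $e$ and the new vertex.

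Take this diffeomorphism to be a product near all boundary faces, the identity on the frontier hexagons, and of the form $(\varphi,t)\mapsto(\psi(\varphi),t)$ on the frontier rectangles. For 2→3, fix it once and for all. Extend it by product maps over the other edge pieces, and by the identity elsewhere. Identify the tangent bundles by the orthogonal part of its differential.

We now have two admissible connections on $X(T)$. Join them linearly and integrate (9). The boundary term vanishes, since the meridian periods on the link are zero and the classes on the cusps agree. Outside $\Omega$ the bulk term vanishes, by (10) or because the two connections agree. So the change of $\lambda$ is the integral of a 3-form over $\Omega$.

Suppose that the new tetrahedra have $c_1=c_2$. Choosing the standard extensions symmetrically makes both connections on $\Omega$ invariant under $\sigma$. The 3-form is then invariant under an orientation-reversing diffeomorphism, so its integral is zero. Also $D=0$. This proves (b) for such charges.

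For a pillow move, any charge can be brought to this form by adding a real multiple of the vector $\eta$ of the interior edge of the pillow. This does not change the old charge. By (a), the derivative of $\lambda$ along $\eta$ is $2-\frac23=\frac43$, which is also the derivative of $D$. This proves (b) for pillow moves.

For 2→3, the integral over $\Omega$ is a universal function $\widetilde D$ of the local angles, so we can compute it in one example. Let $T'$ be the boundary of the 4-simplex, $H$ a 5-cycle, and the new edge any edge outside $H$. Its ten edges are distinct. By Lemmas 1 and 2, adding real combinations of the $\eta_e$ to one charge realizes every real local angle system. Applying (a) to $T$ and $T'$, and using (3), gives $d\widetilde D=dD$. Both functions vanish at the symmetric angles, so $\widetilde D=D$.

**(c)** Write the metric on $D^2\times S^1$ as $dr^2+f(r)^2d\varphi^2+dt^2$, with $\varphi,t\in\mathbb R/2\pi\mathbb Z$. Its connection form is $f'd\varphi$. Twisting the framing replaces $\varphi$ by $\varphi+t$. In the frame $(\partial_r,\partial_\varphi/f,\partial_t-\partial_\varphi)$ the new connection form is $f'(d\varphi+dt)$. The identification of the two frames extends over the core and is homotopic to the identity. So $\mathrm{Cs}$ changes, up to a fixed sign, by
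$$\frac1{2\pi^2}\int f''f'\,dr\,d\varphi\,dt=\big[(f')^2\big]_{\rm core}^{\rm boundary}=-1 .\qquad∎$$

## 6. Proofs of Theorems A, B and C

**Proposition 7.** Let $\theta$ be a balanced log-shape and $c$ a charge on a framed closed H-triangulation. The number (2) is unchanged by adding $\eta_e$ to $\theta$, by adding a real multiple of $\eta_e$ to $c$, and by the three moves.

*Proof.* Adding $\eta_e$ to $\theta$ increases $\Lambda$ by $\Theta_e-d_e/3$. By Lemma 4, $Z_N$ is multiplied by $\mathbf e((\gamma-p^2/N)\Theta_e)$. This is 1 by (1), since $\Theta_e$ is even.

By Proposition 6(a), the derivative of $\Lambda$ in $c$ along $\eta_e$ is
$$\langle c-o,\eta_e\rangle+\langle\eta_e,\theta-o\rangle=\Theta_e(c)-\Theta_e(\theta)=0 .$$

Finally, $\langle c-o,\theta-o\rangle=\langle c-o,\theta-c\rangle$. By Proposition 6(b) and (3), a move therefore increases $\Lambda$ by $D(c)+dD(\theta-c)=D(\theta)$. Now apply Proposition 5. ∎

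In Theorems A and B we take $c$ with zero peripheral class. By Lemma 1 and Proposition 7, $Z_N$ then depends only on the framed H-triangulation, its shapes, and the peripheral class and parity of $\theta$. Since all data can be carried forward through a move, $Z_N$ agrees on the two sides of any move with nondegenerate shapes.

**Proof of Theorem B.** Call an ideal triangulation essential if the two ends of each lifted edge have distinct images in $\mathbb{CP}^1$. Kalelkar, Schleimer and Segerman [KSS] prove that, when the image is infinite, essential triangulations exist and are connected by 2↔3 and 0↔2 moves through essential triangulations. By Neumann's theorem, the pairs (peripheral class, parity) that occur on one triangulation form a coset of a group that depends only on $X$. Moves carry these pairs forward, so all essential triangulations have the same coset. The theorem follows. ∎

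**Proof of Theorem A.** A triangulation is *quasi-regular* if each edge has distinct ends. By [BB2, Propositions 4.20 and 4.23], restated in [GKT], the pair $(M,L)$ has quasi-regular H-triangulations. Any two are connected by 2↔3 moves and by bubble moves and their inverses, through quasi-regular H-triangulations of the pair.

Shapes are obtained from a $\rho$-equivariant map from the vertices of the universal cover to $\mathbb{CP}^1$. This amounts to one free point for each vertex of $T$. By quasi-regularity, generic points give nondegenerate shapes throughout any finite sequence of moves. Log-shapes of parity $h$ exist by Neumann's theorem. It remains to show that $Z_N$ does not depend on the point chosen at a vertex $v$. We do this by removing $v$ through moves.

Let $\Sigma$ be the link of $v$, and let $v_1,v_2\in\Sigma$ correspond to the two edges of $H$ at $v$. The 1-skeleton of $\Sigma$ has no loops, so its cubic dual graph has no bridge and is 2-connected. An $st$-numbering of that graph orders the triangles as $f_1,\dots,f_k$, with $v_1\in f_1$ and $v_2\in f_k$, so that all initial and final segments are connected. Then $\Sigma_i=f_1\cup\dots\cup f_i$ is a disc for $i<k$.

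Perform a bubble move on the edge $vv_1$, in a face of the tetrahedron corresponding to $f_1$. Give the new vertex $v'$ a generic point. Now add the triangles $f_1,\dots,f_{k-1}$ one at a time, so that at stage $i$ the link of $v$ is $\Sigma$ with $\Sigma_i$ replaced by the cone from $v'$ over $\partial\Sigma_i$. Adding a triangle along one edge is a 2→3 move, creating an edge from $v'$ to another vertex. Adding it along two edges is a 3→2 move. That move does not remove $vv_2$, since $v_2\in f_k$.

At the end $v$ has four edges, two of them in $H$. One more 3→2 move and an inverse bubble move remove $v$. So $Z_N$ is independent of the point at $v$. The set of nondegenerate choices of points is connected, so $Z_N$ is constant on it.

For holomorphy, keep the points fixed and continue $\theta$ as $\rho$ varies. The framing formula follows from Proposition 6(c) and $\mathbf e(2\gamma)=\zeta^{1/4}$.

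For the unknot, glue all faces of a pillow, take $H$ to be the four edges of types 1 and 2, and put $c=t_0$ on both tetrahedra. The reflection exchanging the tetrahedra preserves the zero framing, so $\lambda=0$ and $\Lambda=D(\theta)$. Proposition 5 gives $Z_N=N^{-4}\cdot N^2$. ∎

**Proof of Theorem C.** A flat/charged triangulation $K$ of [BB1] has tetrahedra with branching signs $*=\pm1$, moduli $w$, log-branches $\mathrm l$ and integral charges $c$. The charge sums are 0 along the Hamiltonian link, 1 at boundary edges, and 2 elsewhere. (We read Definition 4.2(c) of [BB1] as applying to the whole link $\bar H$.) Edge by edge, put
$$z=w^{*},\qquad\theta=c+*\,\frac i\pi\,\mathrm l .\tag{11}$$
This is a log-shape, balanced at the interior edges. A transit is one of our moves applied to both $c$ and $\theta$.

A *cap* for a marked boundary surface is a charged triangulation $K_0$ of the same kind, with a framed tangle and the opposite boundary. It carries no shapes. For example, take the mirror image of any one bordism with the given boundary. Then $K\cup K_0$ is a charged closed H-triangulation. The framed tangles provide its framing, and the meridians and longitudes of its cusps. In (2), compute $\lambda$ on $K\cup K_0$, and compute the other terms on $K$.

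The proof of Proposition 7 applies unchanged to interior moves and to the vectors $\eta_e$ of interior edges. The combinatorial part of the proof of [BB1, Theorem 4.3] states that any two flat/charged triangulations of a bordism with the same cohomological charge are connected by interior transits. This gives the independence of the triangulation.

Under gluing, the vectors $\mathcal S$ are contracted, while $v$ and $\langle c-o,\theta-o\rangle$ add. The composition formula therefore holds with
$$\delta=\lambda(K\cup K'\cup K_0'')-\lambda(K\cup K_0)-\lambda(K'\cup K_0'),$$
where $K_0,K_0',K_0''$ are the three caps. This number involves neither the shapes nor $N$, and it is invariant under moves by Proposition 6(b). ∎

## 7. Proof of Theorem D

The tetrahedral tensor of [BB1, BB3] is
$$\mathcal R_N=\big((w_0')^{-c_1}(w_1')^{c_0}\big)^p\,\mathcal L_N(w_0',1/w_1')^{*},$$
where the exponent $*=-1$ denotes the inverse matrix and
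$$\mathcal L_N(x,y)^{i,j}_{k,l}=\frac{g(x)}{g(1)}\,\zeta^{kj+k^2/2}\,\omega(x,y|i-k)\,\delta(i+j-l).$$
Under (11), their roots satisfy $(w')^*=x$ on each edge. Let $t$ be the basis vector of the edge pair $\{02,13\}$. We claim that $\mathcal L_N^{*}$ is proportional to $\tau$, with
$$d\log(\tau/\mathcal L_N^{*})=-i\pi\gamma\langle t-o,d\theta\rangle+\frac{i\pi p^2}N\langle\theta-t,d\theta\rangle .\tag{12}$$

For $*=1$ the indices are $(i,j,k,l)=(n_2,n_0,n_3,n_1)$. So $\mathcal L_N$ is the function (5) of $g\omega/g(1)$, multiplied by $\zeta^{(n_1^2+n_3^2-n_0^2-n_2^2)/2}$. This factor is a change of basis on each face that preserves the pairing, and we use it to identify the face spaces of the two theories. Now (12) follows from Proposition 3(c).

For $*=-1$, Proposition 5 says that $\tau$ is $\mathbf e(-\gamma D)$ times the inverse of the flip of its pillow partner, with $dD=2\langle t-o,d\theta\rangle$. Passing to the partner preserves $\langle t-o,d\theta\rangle$ and negates $\langle\theta-t,d\theta\rangle$. This gives (12) again.

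The prefactor of $\mathcal R_N$ has logarithmic differential $-\frac{i\pi p}N\langle c-t,d\theta\rangle$. Hence
$$d\log(\tau/\mathcal R_N)=-i\pi\gamma\langle c-o,d\theta\rangle+\frac{i\pi p^2}N\langle\theta-c,d\theta\rangle .$$
The lifted Rogers dilogarithm $\mathrm R$ satisfies $d\mathrm R=\frac12(\mathrm l_1d\mathrm l_0-\mathrm l_0d\mathrm l_1)$, so $\langle\theta-c,d\theta\rangle=\frac2{\pi^2}\,{*}\,d\mathrm R$. Therefore the scalar $k$ defined by
$$\mathbf e\big(\gamma\langle c-o,\theta-o\rangle\big)\,\tau=k\,\exp\Big(\frac{2ip^2}{\pi N}\,{*}\mathrm R\Big)\,\mathcal R_N$$
is locally constant. Changing the branches of $g$ and $\mathrm R$ changes it only by $N$-th roots of unity.

Now add $\eta_j$ to $c$, or $i\pi\eta_j$ to $\mathrm l$. By (7) and the explicit formulas, both tensors change by the same Weyl operator times a scalar. Every scalar that arises is a root of unity times $\mathbf e$ of an affine function of $\theta$ with rational coefficients. Since $k$ is locally constant, the linear parts cancel, and $k$ changes by a root of unity. So, modulo roots of unity, $k$ takes only two values $k_\pm$, according to the sign $*$.

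Consider a 2→3 transit with all five signs positive. The five-term identities for $\mathcal R_N$ and $\mathrm R$ [BB3], Proposition 5 and the rationality of $D(c)$ give $k_+^3=k_+^2$ modulo roots of unity. A pillow gives $k_+k_-=1$ in the same way. So every $k$ is a root of unity. Since $\mathcal H_1=\exp(\sum{*}\mathrm R/i\pi)$, multiplying over the tetrahedra proves the formula of Theorem D.

Finally, let $\nu$ be the representative of $u\,\mathbf e(\gamma\lambda(c))$ modulo $\mu_{2N}$ with argument in $[0,\pi/N)$. It is locally constant in the shapes and independent of $\xi$. Where $\mathcal H_N\ne0$, it is independent of the triangulation, because $Z_N$ is invariant and $\mathcal H_N$ is invariant modulo $\mu_{2N}$. Where $\mathcal H_N=0$, also $Z_N=0$. So $\nu^{-1}\xi^{-p^2}Z_N$ is a well-defined holomorphic representative of $\mathcal H_N$. Its dependence on $\xi$ follows from $4p^2\equiv1\pmod N$. ∎
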